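\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
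\numberwithin{equation}{theorem}

\begin{document}

\title{Descent of Brauer classes along resolutions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Brauer classes of $1$-forms on a resolution in characteristic $p$ descend to the affine base, settling a problem studied by Kubrak and Travkin. They descend in a general reduction of any resolution of rational singularities, but descent can fail for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Br(X)$ for the torsion subgroup of $\HH^{2}_{\et}(X,\Gm)$; when the scheme $X$ is affine, each of its elements is the class of an Azumaya algebra \cite{Gab}. The $p$-torsion and the $p$-primary torsion of an abelian group $G$ are denoted $G[p]$ and $G\{p\}$.

Let $X$ be smooth over an algebraically closed field of characteristic $p>0$. The crystalline differential operators on $X$ form an Azumaya algebra on the cotangent bundle of the Frobenius twist $X^{(1)}$ \cite{BMR}. Restricting it to the graph of a $1$-form $\alpha$ gives an Azumaya algebra $\mathcal{D}_{X,\alpha}$ on $X^{(1)}$. We identify $X^{(1)}$ with $X$ as a scheme, so that $\alpha \mapsto [\mathcal{D}_{X,\alpha}]$ becomes a homomorphism
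\[ c : \HH^{0}(X,\Omega^{1}_{X}) \to \Br(X)[p]. \]
Our subject is the problem of Kubrak and Travkin \cite{KT}: if $\pi : X \to Y$ is a resolution of an affine variety, which of the classes $c(\alpha)$ are pulled back from $Y$? It arises from quantizations of symplectic resolutions \cite{BK}. The derived equivalences which Kaledin \cite{Kal08} obtains from a quantization are \'etale-local on $Y$, and descent of its Brauer class is what allows one to globalize them.

We say that a morphism $\pi : X \to Y$ over a field $k$ \emph{satisfies} (R) if $Y$ is affine of finite type over $k$, the scheme $X$ is smooth over $k$, the morphism $\pi$ is proper, and
\[ \pi_{\ast}\OO_{X} = \OO_{Y}, \qquad \RR^{1}\pi_{\ast}\OO_{X} = \RR^{2}\pi_{\ast}\OO_{X} = 0. \]
In characteristic $0$ this holds for every resolution of an affine variety with rational singularities, in particular for every symplectic resolution of an affine variety.

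Under (R), Kubrak and Travkin show that $c(\alpha)$ splits \'etale-locally on $Y$. They prove global descent for general reductions of resolutions \emph{with conical slices}. Such a resolution carries a contracting $\Gm$-action and is \'etale equivalent, at every other point of $Y$, to another resolution with a contracting action. This covers Slodowy slices, hypertoric varieties and quiver varieties, where the question had been raised by Bezrukavnikov and Losev \cite{BL}. They ask whether it covers all conical symplectic resolutions, a variant of a conjecture of Kaledin \cite[1.8]{Kal09}. A general rational singularity has no such action. Our first two theorems require none.

\begin{theorem} \label{thm-criterion}
Let $k$ be algebraically closed of characteristic $p>0$, and let $\pi : X \to Y$ satisfy (R). Set $\mathcal{P} := \RR^{1}\pi_{\ast}\Gm$ on the \'etale site of $Y$, and let $\Sigma$ be the set of closed points $y \in Y$ such that $\mathcal{P}_{y} = \Pic(X \times_{Y} \Spec \OO^{h}_{Y,y})$ has an element of order $p$. There are a natural surjection
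\[ o : \HH^{0}(X,\Omega^{1}_{X}) \to \HH^{1}_{\et}(Y,\mathcal{P}[p]) \]
and a finite subgroup $\Delta$ of its target such that $c(\alpha) \in \pi^{\ast}\Br(Y)$ if and only if $o(\alpha) \in \Delta$. The following are equivalent:
\begin{enumerate}
\item $c(\alpha) \in \pi^{\ast}\Br(Y)$ for every $\alpha \in \HH^{0}(X,\Omega^{1}_{X})$;
\item $\Sigma$ is finite;
\item $\pi^{\ast} : \Br(Y)[p] \to \Br(X)[p]$ has finite cokernel.
\end{enumerate}
\end{theorem}

These conditions hold for all $p$ if $\pi$ is birational and $\dim X \le 3$ (Corollary \ref{cor-threefold}). For each $p$ there is a conical resolution for which they fail (Example \ref{ex-failure}).

\begin{theorem} \label{thm-reduction}
Let $R$ be a finitely generated domain of characteristic $0$, and let $\pi : \mathcal{X} \to \mathcal{Y}$ be a morphism of schemes of finite type over $S := \Spec R$ whose generic fiber satisfies (R). There is a dense open $S' \subset S$ such that, for every geometric point $s$ of $S'$ of positive characteristic, the fiber $\pi_{s} : X_{s} \to Y_{s}$ satisfies (R) and has $\Sigma = \emptyset$. In particular
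\[ c(\alpha) \in \pi_{s}^{\ast}\Br(Y_{s}) \quad \text{for all } \alpha \in \HH^{0}(X_{s},\Omega^{1}_{X_{s}}). \]
Moreover, each $\alpha$ is obtained from a K\"ahler differential on $Y_{s}$ by iterating the Cartier operator.
\end{theorem}

We call $\pi$ \emph{conical} if it is equivariant for actions of $\Gm$ such that the grading of $\Gamma(Y,\OO_{Y})$ is nonnegative, with only the constants in degree $0$.

\begin{theorem} \label{thm-conical}
In Theorem \ref{thm-reduction}, suppose that the generic fiber of $\pi$ is conical. Then $S'$ may be chosen so that, for every geometric point $s$ of $S'$ of characteristic $p>0$, both
\[ c : \HH^{0}(X_{s},\Omega^{1}_{X_{s}}) \to \Br(X_{s})[p] \quad \text{and} \quad \pi_{s}^{\ast} : \Br(Y_{s})\{p\} \to \Br(X_{s})\{p\} \]
are surjective.
\end{theorem}

The Azumaya algebra of a Frobenius-constant quantization has $p$-power rank. Thus its class descends for a general reduction of any conical symplectic resolution, as expected in \cite{KT}. We do not need the explicit comparison of quantizations with differential operators in \cite{BV}, \cite{BKTV}.

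The proofs use the module $Q$ of $1$-forms on $X$ modulo K\"ahler differentials of $Y$. Kubrak and Travkin observed that the Cartier operator is surjective on global forms and that K\"ahler differentials give classes which descend. We regard the inverse Cartier operator as a $p$-linear endomorphism of $Q$ and show that its sheaf of fixed vectors is $\mathcal{P}[p]$ (Lemma \ref{lem-fixed}). Theorem \ref{thm-criterion} then follows from the facts on Frobenius modules in Section \ref{sec-frob}. For Theorem \ref{thm-reduction}, Hartshorne's comparison theorem \cite{Har} implies that a closed $1$-form on the formal neighborhood of a fiber is exact in characteristic $0$. A finite-order version of this statement is constructible, so it passes to characteristic $p$, where it forces the endomorphism of $Q$ to vanish on every closed fiber. Theorem \ref{thm-conical} requires in addition a weight argument on $\HH^{1}(X,\Omega^{1}_{X})$.

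\section{Frobenius modules} \label{sec-frob}

In this section $k$ is algebraically closed of characteristic $p>0$, and $Y = \Spec A$ is of finite type over $k$. A \emph{Frobenius module} is a finitely generated $A$-module $Q$ with an additive map $\gamma : Q \to Q$ satisfying $\gamma(ax) = a^{p}\gamma(x)$. The general theory is developed in \cite{BP} and \cite{BhL}; we prove the few facts that we use.

The map $\gamma$ extends to $Q \otimes_{A} A'$ for each $A$-algebra $A'$, hence to the coherent sheaf $\mathcal{Q}$ on $Y_{\et}$ defined by $Q$. Fixed vectors are indicated by a superscript $\gamma$. Let $\Sigma(Q)$ be the set of closed points $y$ such that $\gamma$ is not nilpotent on $Q/\mm_{y}Q$. Exactness of sheaves on $Y_{\et}$ will always be checked at closed points.

\begin{pg} \label{pg-fitting}
Over an algebraically closed field, a Frobenius module is the direct sum of one on which $\gamma$ is nilpotent and one which has a basis of fixed vectors \cite[\S14]{Mum}. Hence $\gamma - 1$ is surjective, and its kernel is a finite group which vanishes exactly when $\gamma$ is nilpotent.

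It follows that, for a strictly henselian local $\FF_{p}$-algebra $P$ and elements $b_{ij},f_{j} \in P$, the system
\begin{equation} \label{eq-lang}
\textstyle \sum_{i=1}^{r} b_{ij}u_{i}^{p} - u_{j} = f_{j} \qquad (1 \le j \le r)
\end{equation}
has a solution in $P^{r}$. Indeed, it defines an \'etale $P$-scheme with nonempty closed fiber.
\end{pg}

\begin{lemma} \label{lem-frob}
Let $Q$ be a Frobenius module over $A$.
\begin{enumerate}
\item The map $\gamma - 1 : \mathcal{Q} \to \mathcal{Q}$ is surjective, and the stalk of $\mathcal{Q}^{\gamma}$ at a closed point $y$ is $(Q/\mm_{y}Q)^{\gamma}$. We have $\HH^{1}_{\et}(Y,\mathcal{Q}^{\gamma}) = Q/(\gamma-1)Q$.
\item The group $Q^{\gamma}$ is finite.
\item The group $Q/(\gamma-1)Q$ is zero if $\Sigma(Q)$ is finite, and infinite otherwise.
\item If $\Sigma(Q) = \emptyset$, then $\gamma$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
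(1) Let $\mm$ be the maximal ideal of $A^{h} := \OO^{h}_{Y,y}$ and set $Q^{h} := Q \otimes_{A} A^{h}$. Choosing generators and using \eqref{eq-lang}, we see that $\gamma - 1$ is surjective on every Frobenius module over $A^{h}$, in particular on $Q^{h}$ and on $\mm Q^{h}$. A fixed vector in $\mm Q^{h}$ lies in $\mm^{p^{j}}Q^{h}$ for all $j$, so is zero. Thus $\gamma - 1$ is bijective on $\mm Q^{h}$, and $(Q^{h})^{\gamma} = (Q/\mm_{y}Q)^{\gamma}$. The last claim holds since $\HH^{1}_{\et}(Y,\mathcal{Q}) = 0$.

(2) Choose a maximal ideal containing each associated prime of $Q$. Then $Q$ embeds in the product of the corresponding modules $Q^{h}$, each of which has finitely many fixed vectors by (1).

(3) If $\Sigma(Q)$ is finite, then $\mathcal{Q}^{\gamma}$ is supported at finitely many closed points, so its first cohomology vanishes.

Otherwise, let $\pp$ be the generic point of a positive-dimensional component of the closure of $\Sigma(Q)$. Then $\gamma$ is not nilpotent on $Q \otimes_{A} k(\pp)$, as nilpotence would extend to a dense open subset of $V(\pp)$. Applying \ref{pg-fitting} over an algebraic closure of $k(\pp)$, we obtain a finite extension $F$ of $k(\pp)$ and a nonzero $A$-linear map $\varphi : Q \to F$ with $\varphi(\gamma x) = \varphi(x)^{p}$. Set $I := \varphi(Q)$. The group $Q/(\gamma-1)Q$ surjects onto $I/\{u^{p}-u : u \in I\}$.

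A nonconstant element of $A/\pp$ has a pole on a normal projective model of $F$; let $v$ be the corresponding discrete valuation. Since $I$ is a nonzero $A$-module, it has elements of negative valuation. Among them choose $x$ such that $v(x)$ is divisible by the smallest power of $p$. An equation $\lambda x = u^{p} - u$ with $\lambda \in k^{\times}$ and $u \in I$ would give $v(u) = v(x)/p < 0$, contrary to this choice. Hence $kx$ injects into $I/\{u^{p}-u : u \in I\}$.

(4) The submodules $Q_{j} := A\gamma^{j}(Q)$ are $\gamma$-stable and decreasing, and $\Sigma(Q_{j}) = \emptyset$ by (1). Replacing $Q$ by some $Q_{j}$, we may assume that they all have the same support. Suppose this support has a generic point $\pp$. On a dense open subset of $V(\pp)$ the module $Q/\pp Q$ is free, of rank $r$ say. There $\gamma^{r}$ vanishes on all closed fibers, hence vanishes. So $\gamma^{r+j}(Q_{\pp}) \subset \pp^{p^{j}}Q_{\pp}$, which is zero for large $j$. This contradicts the assumption on supports.
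\end{proof}

\section{In a fixed characteristic} \label{sec-fixed}

Here we prove Theorem \ref{thm-criterion}. The field $k$ is algebraically closed of characteristic $p>0$, and $\pi : X \to Y = \Spec A$ satisfies (R).

\begin{pg}[The class of a $1$-form] \label{pg-class}
Let $B^{1}_{X} \subset Z^{1}_{X} \subset \Omega^{1}_{X}$ be the sheaves of exact and of closed forms. They are coherent if we let $f \in \OO_{X}$ act on them by $f^{p}$. The Cartier operator $C : Z^{1}_{X} \to \Omega^{1}_{X}$ is then a linear surjection with kernel $B^{1}_{X}$, and $C(f^{p}g^{p-1}dg) = f\,dg$. By \cite[III, 4.14]{Mil} there are exact sequences of \'etale sheaves
\begin{gather}
1 \to \Gm \xrightarrow{\ p\ } \Gm \xrightarrow{\dlog} \nu_{X} \to 0, \label{eq-kummer} \\
0 \to \nu_{X} \to Z^{1}_{X} \xrightarrow{1-C} \Omega^{1}_{X} \to 0, \label{eq-cartier}
\end{gather}
functorial in the smooth scheme $X$. The first gives an exact sequence
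\begin{equation} \label{eq-brauer}
0 \to \Pic(X)/p \to \HH^{1}_{\et}(X,\nu_{X}) \to \Br(X)[p] \to 0,
\end{equation}
and the second gives a boundary map $\delta : \HH^{0}(X,\Omega^{1}_{X}) \to \HH^{1}_{\et}(X,\nu_{X})$. Up to a sign, which plays no role below, $c(\alpha)$ is the image of $\delta(\alpha)$ in $\Br(X)$; see \cite[\S4]{OV} and \cite{KT}.

The group $\Pic(X)/p$ is finite. Indeed, the divisor class group of a normal projective variety over $k$ is an extension of a finitely generated group by a divisible group, by the theorem of the base \cite[Chapter 6]{Lang}. Removing or adding finitely many prime divisors changes a class group by a finitely generated group.
\end{pg}

\begin{pg}[Definition of $Q$] \label{pg-Q}
Set
\[ M := \HH^{0}(X,\Omega^{1}_{X}), \qquad Z := \HH^{0}(X,Z^{1}_{X}), \qquad K := A\,dA \subset M, \qquad Q := M/K. \]
Thus $K$ is the image of the K\"ahler differentials of $Y$. The kernel of $d : \OO_{X} \to B^{1}_{X}$ is $\OO_{X}^{p} \simeq \OO_{X}$, so (R) gives
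\begin{equation} \label{eq-B}
\HH^{0}(X,B^{1}_{X}) = dA, \qquad \HH^{1}(X,B^{1}_{X}) = 0.
\end{equation}
Hence, as in \cite{KT}, the map $C : Z \to M$ is surjective with kernel $dA$.

Set $Z_{K} := C^{-1}(K)$. This group is generated by $dA$ and the forms $f^{p}g^{p-1}dg$ with $f,g \in A$, so $Z_{K} \subset K$. We may therefore make $Q$ a Frobenius module by the rule
\[ \gamma(C\beta \bmod K) := \beta \bmod K \qquad (\beta \in Z). \]
It follows from the definition that
\begin{equation} \label{eq-coker}
Q/(\gamma-1)Q = M/(K + (1-C)Z).
\end{equation}
These constructions commute with affine \'etale base change on $Y$. We write $\mathcal{M},\mathcal{Z},\mathcal{K},\mathcal{Z}_{K},\mathcal{Q}$ for the resulting coherent sheaves on $Y_{\et}$, where the module structures of $\mathcal{Z}$ and $\mathcal{Z}_{K}$ are as in \ref{pg-class}.

Since $A = \Gamma(X,\OO_{X})$ is reduced, the $p$th power map is injective on the sheaf $\Gm$ on $Y_{\et}$; let $\nu_{Y}$ be its cokernel. As $\pi_{\ast}\Gm = \Gm$, the direct image of \eqref{eq-kummer} is an exact sequence
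\begin{equation} \label{eq-P}
0 \to \nu_{Y} \to \pi_{\ast}\nu_{X} \to \mathcal{P}[p] \to 0.
\end{equation}
\end{pg}

The next lemma is a substitute for \eqref{eq-cartier} on the singular scheme $Y$. For a related statement about K\"ahler differentials, see Morrow \cite{Mor}.

\begin{lemma} \label{lem-nuY}
The sequence
\[ 0 \to \nu_{Y} \xrightarrow{\dlog} \mathcal{Z}_{K} \xrightarrow{1-C} \mathcal{K} \to 0 \]
of sheaves on $Y_{\et}$ is exact.
\end{lemma}

\begin{proof}
The first map is injective by \eqref{eq-P}. Fix a closed point $y$, and indicate stalks at $y$ by a superscript $h$. Given $f,g \in A^{h}$, choose $u \in A^{h}$ with $g^{p-1}u^{p} - u = f$, using \eqref{eq-lang}. Then $(1-C)(u^{p}g^{p-1}dg) = f\,dg$, which proves surjectivity.

For exactness in the middle, embed $Y$ in an affine space and let $P$ be the henselian local ring of that space at $y$. The map $P \to A^{h}$ is surjective. The pullback $\varphi : \Omega^{1}_{P} \to M^{h}$ has image $K^{h}$ and commutes with $C$ on closed forms. Set $N := \ker\varphi$. We first note:
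\begin{itemize}
\item[($\ast$)] If $\beta \in Z^{h}$ and $\eta \in \Omega^{1}_{P}$ satisfy $C\beta = \varphi(\eta)$, then there is a closed form $\theta \in \Omega^{1}_{P}$ with $C\theta = \eta$ and $\varphi(\theta) = \beta$.
\end{itemize}
Indeed, choose any closed $\theta$ with $C\theta = \eta$. Then $\varphi(\theta) - \beta$ is killed by $C$, so it equals $df$ for some $f \in A^{h}$ by \eqref{eq-B}. We subtract from $\theta$ the differential of a lift of $f$.

Let $\eta_{1},\dotsc,\eta_{r}$ generate $N$. By ($\ast$) with $\beta = 0$, there are closed forms $\theta_{i} \in N$ with $C\theta_{i} = \eta_{i}$. Write $\theta_{i} = \sum_{j} b_{ij}\eta_{j}$. For $u_{1},\dotsc,u_{r} \in P$ we have
\[ \textstyle (1-C)\big(\sum_{i} u_{i}^{p}\theta_{i}\big) = \sum_{j} \big(\sum_{i} b_{ij}u_{i}^{p} - u_{j}\big)\eta_{j}. \]
By \eqref{eq-lang}, the map $1-C$ therefore sends the closed forms in $N$ onto $N$.

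Now let $\beta \in Z_{K}^{h}$ satisfy $C\beta = \beta$, and write $\beta = \varphi(\eta)$. Choose $\theta$ as in ($\ast$). Then $(1-C)\theta = \theta - \eta$ lies in $N$, so it equals $(1-C)\theta'$ for a closed form $\theta' \in N$. The closed form $\theta - \theta'$ is fixed by $C$. By \eqref{eq-cartier} for affine space, it is $\dlog u$ for some $u \in P^{\times}$. Applying $\varphi$ shows that $\beta$ is the logarithmic differential of a unit of $A^{h}$.
\end{proof}

\begin{lemma} \label{lem-fixed}
There is a natural isomorphism $\mathcal{P}[p] \simeq \mathcal{Q}^{\gamma}$. In particular $\Sigma = \Sigma(Q)$ and $\HH^{1}_{\et}(Y,\mathcal{P}[p]) \simeq Q/(\gamma-1)Q$.
\end{lemma}

\begin{proof}
The operator $1-C$ maps the exact sequence $0 \to \mathcal{Z}_{K} \to \mathcal{Z} \xrightarrow{C} \mathcal{Q} \to 0$ to the exact sequence $0 \to \mathcal{K} \to \mathcal{M} \to \mathcal{Q} \to 0$, inducing $\gamma - 1$ on $\mathcal{Q}$. By Lemma \ref{lem-nuY} and the snake lemma,
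\[ 0 \to \nu_{Y} \to \pi_{\ast}\nu_{X} \to \mathcal{Q}^{\gamma} \to 0 \]
is exact. Now compare with \eqref{eq-P} and use Lemma \ref{lem-frob}(1).
\end{proof}

\begin{lemma} \label{lem-BrY}
The group $\Br(Y)\{p\}$ is divisible. The map $\pi^{\ast} : \Br(Y)[p] \to \Br(X)[p]$ has image $c(K)$ and finite kernel.
\end{lemma}

\begin{proof}
Since $Y$ is affine, Lemma \ref{lem-nuY} gives
\[ \HH^{1}_{\et}(Y,\nu_{Y}) = K/(1-C)Z_{K}, \qquad \HH^{2}_{\et}(Y,\nu_{Y}) = 0. \]
By the second equality $\HH^{2}_{\et}(Y,\Gm)$ is $p$-divisible, hence so is its $p$-primary torsion. By the first there is a surjection $c_{Y} : K \to \Br(Y)[p]$ which kills $(1-C)Z_{K}$. The sequences defining $c_{Y}$ map to \eqref{eq-kummer} and \eqref{eq-cartier}, so $\pi^{\ast} \circ c_{Y} = c|_{K}$. This determines the image of $\pi^{\ast}$.

The kernel is a quotient of $(K \cap \ker c)/(1-C)Z_{K}$. By \eqref{eq-brauer} and the finiteness of $\Pic(X)/p$,
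\begin{equation} \label{eq-index}
\ker\delta = (1-C)Z \ \text{ has finite index in } \ \ker c.
\end{equation}
Finally $K \cap (1-C)Z = (1-C)Z'$, where $Z' := \{\beta \in Z : (1-C)\beta \in K\}$. The operator $C$ identifies $Z'/Z_{K}$ with $Q^{\gamma}$, which is finite by Lemma \ref{lem-frob}(2).
\end{proof}

\begin{lemma} \label{lem-T}
Let $\iota, C : \HH^{1}(X,Z^{1}_{X}) \to \HH^{1}(X,\Omega^{1}_{X})$ be induced by the inclusion and the Cartier operator, and set $T := \ker(\iota - C)$. Then $C$ is injective, $T$ is finite, and
\[ \Br(X)[p]/c(M) \simeq \operatorname{coker}(\dlog : \Pic(X) \to T). \]
\end{lemma}

\begin{proof}
The map $C$ is injective by \eqref{eq-B}. For the module structure of \ref{pg-class}, the $A$-module $\HH^{1}(X,Z^{1}_{X})$ is finitely generated, $C$ is linear, and $\iota$ is $p$-linear. For $a \in A$ and $x \in T$ we have $\iota(ax) = C(a^{p}x)$. Hence $C^{-1}\iota$ makes the submodule generated by $T$ into a Frobenius module whose group of fixed vectors is $T$. So $T$ is finite by Lemma \ref{lem-frob}(2). By \eqref{eq-cartier} we have $\HH^{1}_{\et}(X,\nu_{X})/\delta(M) = T$, and the last claim follows from \eqref{eq-brauer}.
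\end{proof}

\begin{pg}[Proof of Theorem \ref{thm-criterion}]
Define $o$ to be the projection $M \to Q/(\gamma-1)Q$ followed by the isomorphism of Lemma \ref{lem-fixed}. Consider the subgroups
\[ M_{0} := c^{-1}(\pi^{\ast}\Br(Y)), \qquad M_{1} := c^{-1}(\pi^{\ast}(\Br(Y)[p])) \]
of $M$. By Lemma \ref{lem-BrY} we have $M_{1} = K + \ker c$. By \eqref{eq-coker} and \eqref{eq-index}, the group $M_{1}$ contains $\ker o$ with finite index.

We show that $M_{0}/M_{1}$ is finite. Let $G$ be the kernel of $\pi^{\ast}$ on $\Br(Y)\{p\}$. Then $G[p]$ is finite by Lemma \ref{lem-BrY}. So $G$ is the union of the finite groups $G[p^{n}]$, each of which has at most $|G[p]|$ classes modulo $p$; hence $G/pG$ is finite. For $\alpha \in M_{0}$, choose $b \in \Br(Y)\{p\}$ with $\pi^{\ast}b = c(\alpha)$. The element $pb$ lies in $G$, and its class in $G/pG$ depends only on $\alpha$. If $pb = pb'$ with $b' \in G$, then $c(\alpha) = \pi^{\ast}(b-b')$ with $b - b' \in \Br(Y)[p]$, so $\alpha \in M_{1}$. Thus $M_{0}/M_{1}$ embeds in $G/pG$.

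It follows that $\Delta := o(M_{0})$ is finite and $M_{0} = o^{-1}(\Delta)$, which is the first assertion.

If $\Sigma$ is finite, then the target of $o$ vanishes by Lemma \ref{lem-frob}(3), so $M = M_{1}$. This gives (1), and with Lemma \ref{lem-T} it gives (3). If $\Sigma$ is infinite, then the target of $o$ is infinite. Hence $M/M_{0}$ and $M/M_{1}$ are infinite, so (1) and (3) both fail. \qed
\end{pg}

\begin{corollary} \label{cor-threefold}
Suppose that only finitely many closed fibers of $\pi$ have dimension at least $2$, as is the case if $\pi$ is birational and $\dim X \le 3$. Then every $c(\alpha)$ is pulled back from $\Br(Y)$.
\end{corollary}

\begin{proof}
It suffices to show that $y \notin \Sigma$ if $\dim \pi^{-1}(y) \le 1$. Let $L$ be a torsion line bundle on $X^{h} := X \times_{Y} \Spec \OO^{h}_{Y,y}$, and let $X_{n}$ be the $n$th thickening of the closed fiber. Coherent sheaves on $X^{h}$ have no $\HH^{2}$, so $\HH^{1}(X_{n},\OO_{X_{n}}) = 0$. A line bundle of degree $0$ on each component of such a curve is trivial \cite[\S8.4, \S9.2]{BLR}. Hence $L|_{X_{n}}$ is trivial for all $n$. By the theorem on formal functions, $L$ has a section which vanishes nowhere on the closed fiber, and therefore nowhere on $X^{h}$.
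\end{proof}

\section{Reduction from characteristic zero} \label{sec-reduction}

For a morphism satisfying (R) over any field, we define $M,K,Q$ as in \ref{pg-Q} and set $M^{2} := \HH^{0}(X,\Omega^{2}_{X})$. Let $y \in Y$ be a rational point with maximal ideal $\mm$. For $n \ge 0$, the exterior derivative induces a linear map
\[ d_{n} : M/\mm^{n+1}M \to M^{2}/\mm^{n}M^{2} \]
of finite-dimensional vector spaces. We say that $y$ is \emph{$n$-good} if $\ker d_{n}$ maps to zero in $Q/\mm Q$. An $n$-good point is $(n+1)$-good.

\begin{lemma} \label{lem-good}
Let $\pi : X \to Y$ satisfy (R) over $\CC$. Every closed point $y \in Y$ is $n$-good for some $n$.
\end{lemma}

\begin{proof}
By GAGA we have $\pi^{\an}_{\ast}\OO_{X^{\an}} = \OO_{Y^{\an}}$ and $\RR^{1}\pi^{\an}_{\ast}\OO_{X^{\an}} = 0$. The exponential map is surjective on $Y^{\an}$, so the exponential sequence on $X^{\an}$ gives $\RR^{1}\pi^{\an}_{\ast}\ZZ = 0$. Hence $\HH^{1}(X_{y}^{\an},\CC) = 0$.

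Let $\widehat{X}$ be the completion of $X$ along $X_{y}$. Hartshorne's comparison theorem \cite[IV, 1.1]{Har} identifies the hypercohomology of the completed de Rham complex on $\widehat{X}$ with $\HH^{\ast}(X_{y}^{\an},\CC)$. The global closed $1$-forms on $\widehat{X}$, modulo differentials of global functions, inject into the first hypercohomology group. By the theorem on formal functions, this says that every closed element of the $\mm$-adic completion $\widehat{M}$ is $df$ for some $f \in \widehat{A}$. If $f_{0} \in A$ is congruent to $f$ modulo $\mm^{2}$, then $df \equiv df_{0}$ modulo $\mm\widehat{M}$. So $\varprojlim \ker d_{n}$ maps to zero in $Q/\mm Q$.

The spaces $\ker d_{n}$ are finite-dimensional, hence satisfy the Mittag-Leffler condition. For large $n$, the image of $\ker d_{n}$ in $M/\mm M$ is therefore that of $\varprojlim \ker d_{n}$.
\end{proof}

\begin{pg}[Spreading out] \label{pg-spread}
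Let $\pi : \mathcal{X} \to \mathcal{Y}$ be as in Theorem \ref{thm-reduction}. After shrinking $S$, we may assume that $\mathcal{Y} = \Spec A_{R}$ is affine, that $\pi$ is proper, that $\mathcal{X}$ is smooth over $S$, and that $\HH^{i}(\mathcal{X},\OO_{\mathcal{X}})$ is $A_{R}$ for $i = 0$ and zero for $i = 1,2$. By generic freeness, we may also assume that the finitely generated $A_{R}$-modules $\HH^{i}(\mathcal{X},\Omega^{j}_{\mathcal{X}/S})$ are all free over $R$. They are computed by bounded \v{C}ech complexes of flat $R$-modules, so their formation commutes with every base change on $S$. In particular every geometric fiber $\pi_{s}$ satisfies (R).

A geometric point of $\mathcal{Y}$ consists of a geometric point $s$ of $S$ and a rational point of $Y_{s}$. Thus it makes sense to ask whether it is $n$-good.
\end{pg}

\begin{lemma} \label{lem-constructible}
For each $n$ there is a constructible set $U_{n} \subset \mathcal{Y}$ such that a geometric point of $\mathcal{Y}$ is $n$-good if and only if its image lies in $U_{n}$.
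\end{lemma}

\begin{proof}
Set $M^{j}_{R} := \HH^{0}(\mathcal{X},\Omega^{j}_{\mathcal{X}/S})$ and $Q_{R} := M^{1}_{R}/A_{R}\,dA_{R}$. Let $J$ be the kernel of the multiplication $A_{R} \otimes_{R} A_{R} \to A_{R}$. The modules of principal parts
\[ E^{j}_{n} := (A_{R} \otimes_{R} M^{j}_{R})/J^{n}(A_{R} \otimes_{R} M^{j}_{R}) \]
are finitely generated over the left-hand copy of $A_{R}$. For this structure there are linear maps
\[ D := 1 \otimes d : E^{1}_{n+1} \to E^{2}_{n}, \qquad q : E^{1}_{n+1} \to E^{1}_{1} = M^{1}_{R} \to Q_{R}. \]
Their fibers at a geometric point of $\mathcal{Y}$ are $d_{n}$ and the projection $M/\mm^{n+1}M \to Q/\mm Q$. So the point is $n$-good exactly when $D$ and $(D,q)$ have the same rank there. The rank of a map of coherent sheaves is the fiber dimension of its target minus that of its cokernel, hence is a constructible function on $\mathcal{Y}$.
\end{proof}

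\begin{pg}[Proof of Theorem \ref{thm-reduction}]
The residue field of a point of the generic fiber of $\mathcal{Y} \to S$ is finitely generated over $\QQ$, so it embeds in $\CC$. By Lemma \ref{lem-good}, the increasing sequence of constructible sets $U_{n}$ covers this generic fiber. A Noetherian scheme is quasi-compact in the constructible topology, so a single $U_{n}$ contains it. The image of $\mathcal{Y} \setminus U_{n}$ in $S$ is constructible and misses the generic point. Let $S'$ be the complement of its closure.

Let $s$ be a geometric point of $S'$ of characteristic $p>0$, and use the notation of \ref{pg-Q} for $\pi_{s}$. Every closed point $y \in Y_{s}$ is $n$-good, so every closed form in $M$ maps to zero in $Q/\mm_{y}Q$. By definition $\gamma(Q)$ consists of classes of closed forms. Hence $\gamma = 0$ on $Q/\mm_{y}Q$, and $\Sigma = \Sigma(Q) = \emptyset$ by Lemma \ref{lem-fixed}. The classes $c(\alpha)$ descend by Theorem \ref{thm-criterion}.

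By Lemma \ref{lem-frob}(4) we have $\gamma^{r} = 0$ for some $r$. Given $\beta_{0} := \alpha \in M$, choose successively closed forms $\beta_{j}$ with $C\beta_{j} = \beta_{j-1}$. The class of $\beta_{r}$ in $Q$ is $\gamma^{r}(\alpha) = 0$. Thus $\beta_{r} \in K$ and $\alpha = C^{r}\beta_{r}$. \qed
\end{pg}

\begin{remark}[Relation to the method of Kubrak and Travkin]
For resolutions with conical slices, descent is deduced in \cite{KT} from the last assertion of Theorem \ref{thm-reduction}. That assertion is proved there by induction on dimension, using that $1$-forms have positive weight on each slice. In our terms, positivity of the weights makes $\gamma$ nilpotent on $Q/\mm Q$, because $\gamma$ multiplies weights by $p$. Lemma \ref{lem-good} takes the place of the gradings. Kubrak and Travkin also define an obstruction to descent in $\HH^{1}_{\et}(Y,\mathcal{P})[p]$, which they do not compute; the invariant $o(\alpha)$ has coefficients in the smaller sheaf $\mathcal{P}[p]$.
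\end{remark}

\section{Conical resolutions} \label{sec-conical}

We write $\Omega^{\ge 1}$ for the de Rham complex with its term of degree $0$ removed. A line bundle $L$ has a class $\dlog L \in \bH^{2}(X,\Omega^{\ge 1}_{X})$.

\begin{lemma} \label{lem-hodge}
Let $\pi : X \to Y$ be conical and satisfy (R) over $\CC$. Then $\bH^{2}(X,\Omega^{\ge 1}_{X})$ has weight $0$ and is spanned by classes of line bundles.
\end{lemma}

\begin{proof}
By (R) we have $\bH^{2}(X,\Omega^{\ge 1}_{X}) = \HH^{2}_{\mathrm{dR}}(X) = \HH^{2}(X^{\an},\CC)$, on which the connected group $\Gm$ acts trivially.

Let $X_{0}$ be the fiber over the vertex of $Y$. For a contracting action, the cohomology of an equivariant constructible complex equals that of its stalk at the vertex \cite{Spr}. Applied to $\RR\pi^{\an}_{\ast}\QQ$, this shows that $\HH^{2}(X^{\an},\QQ) \to \HH^{2}(X_{0}^{\an},\QQ)$ is an isomorphism. As $X$ is smooth and $X_{0}$ is proper, this mixed Hodge structure is pure of weight $2$ \cite{Del}.

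Since $Y^{\an}$ is Stein, (R) gives $\HH^{2}(X^{\an},\OO_{X^{\an}}) = 0$. So $\HH^{2}(X^{\an},\QQ)$ is spanned by Chern classes of holomorphic line bundles. Their restrictions to $X_{0}$ are algebraic, so the Hodge structure has type $(1,1)$. Let $\overline{X}$ be a smooth compactification of $X$. By purity, $\HH^{2}(\overline{X}^{\an},\QQ) \to \HH^{2}(X^{\an},\QQ)$ is a surjection of polarizable Hodge structures, hence splits. The Lefschetz theorem on $(1,1)$-classes for $\overline{X}$ finishes the proof.
\end{proof}

\begin{pg}[Proof of Theorem \ref{thm-conical}]
We shrink $S$ as in \ref{pg-spread}, and so that the conclusion of Theorem \ref{thm-reduction} holds over all of $S$. We may assume that the actions of $\Gm$ extend over $S$, with $A_{R}$ nonnegatively graded and equal to $R$ in degree $0$. By Sumihiro's theorem \cite{Sum} the generic fiber of $\mathcal{X}$ is covered by invariant affine open subsets, and we may assume the same of $\mathcal{X}$. The \v{C}ech complexes of such a cover are graded by weight.

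The $R$-modules $\HH^{i}(\mathcal{X},\Omega^{j}_{\mathcal{X}/S})_{0}$ are finitely generated, hence so are the $\bH^{i}(\mathcal{X},\Omega^{\ge 1}_{\mathcal{X}/S})_{0}$. After shrinking $S$, the latter are free and commute with base change. We are free to replace $R$ by a larger finitely generated domain, since all geometric points of a dense open subset of $S$ lift to its spectrum. By Lemma \ref{lem-hodge}, we may thus assume that there are line bundles $L_{1},\dotsc,L_{b}$ on $\mathcal{X}$ whose classes form a basis of $\bH^{2}(\mathcal{X},\Omega^{\ge 1}_{\mathcal{X}/S})_{0}$.

Fix a geometric point $s : \Spec k \to S$ of characteristic $p>0$, write $X := X_{s}$ and $Y := Y_{s}$, and let $T$ be as in Lemma \ref{lem-T}. We now give $\HH^{1}(X,Z^{1}_{X})$ the $k$-structure and the grading induced by those of $\Omega^{1}_{X}$. Then $\iota$ factors into graded $k$-linear maps
\[ \HH^{1}(X,Z^{1}_{X}) \to \bH^{2}(X,\Omega^{\ge 1}_{X}) \to \HH^{1}(X,\Omega^{1}_{X}). \]
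The injective map $C$ satisfies $C(a^{p}x) = aC(x)$ for $a \in k$, and it divides weights by $p$.

We claim that $T$ lies in weight $0$. Suppose $x \in T$ has a nonzero component $x_{w}$ of weight $w$. Then $Cx_{w} \ne 0$, so $p$ divides $w$ and $\iota(x_{w/p}) = Cx_{w} \ne 0$. Repeating the argument shows that every power of $p$ divides $w$, so $w = 0$.

Next, if $x_{1},\dotsc,x_{m} \in T$ are independent over $\FF_{p}$, then the $\iota(x_{i})$ are independent over $k$. If not, choose a relation $\sum a_{i}\iota(x_{i}) = 0$ of minimal length, with one coefficient equal to $1$. Its left side is $C(\sum a_{i}^{p}x_{i})$, so $\sum a_{i}^{p}x_{i} = 0$. Applying $\iota$ and subtracting gives a shorter relation, whence $a_{i}^{p} = a_{i}$ for all $i$. This contradicts the independence over $\FF_{p}$.

These two facts give $\dim_{\FF_{p}} T \le \dim_{k} \bH^{2}(X,\Omega^{\ge 1}_{X})_{0} = b$. The classes of $L_{1},\dotsc,L_{b}$ are $b$ independent elements of $T$, so they span it. By Lemma \ref{lem-T} we obtain $\Br(X)[p] = c(M)$.

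As $\Sigma = \emptyset$, we have $c(M) = c(K)$ by \eqref{eq-coker} and Lemma \ref{lem-frob}(3). By Lemma \ref{lem-BrY}, the image of $\Br(Y)\{p\}$ in $\Br(X)\{p\}$ is therefore a divisible subgroup containing $\Br(X)[p]$. Being divisible, it is a direct summand. A complement is a $p$-primary group with no element of order $p$, hence is zero. \qed
\end{pg}

\begin{example}[Failure of descent for every $p$] \label{ex-failure}
Let $k$ be algebraically closed of characteristic $p>0$. The construction of Godeaux and Serre, in the form given by Raynaud \cite[\S4.2]{Ray}, yields a complete intersection threefold $\widetilde{W}$ with a free action of $\mu_{p}$ whose quotient $W$ is smooth and projective. The sheaf $\OO_{W}$ is a direct summand of the direct image of $\OO_{\widetilde{W}}$, so $\HH^{1}(W,\OO_{W}) = \HH^{2}(W,\OO_{W}) = 0$. The torsor $\widetilde{W} \to W$ is nontrivial, since $\Gamma(\widetilde{W},\OO_{\widetilde{W}}) = k$. Hence $W$ has a line bundle of order $p$, and by \eqref{eq-kummer} a nonzero $1$-form $\omega$.

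Choose an ample line bundle $H$ on $W$ whose positive powers have no higher cohomology. Let $X_{1}$ be the total space of $H^{-1}$ and set $Y_{1} := \Spec \bigoplus_{m \ge 0} \HH^{0}(W,H^{m})$. Then
\[ \pi : X := X_{1} \times \Aff^{1} \to Y := Y_{1} \times \Aff^{1} \]
is birational and conical, and satisfies (R). The preimage of the line $\{\text{vertex}\} \times \Aff^{1}$ is set-theoretically $W \times \Aff^{1}$. So $\Sigma$ contains all closed points of this line, and the conditions of Theorem \ref{thm-criterion} fail.

Explicitly, if $t$ is the coordinate on $\Aff^{1}$, then $c(t\omega)$ does not descend. Otherwise its restriction to $W \times \Aff^{1}$ would come from $\Br(\Aff^{1}_{k}) = 0$. Then $\delta(t\omega)$ would lie in $\Pic(W \times \Aff^{1})/p = \Pic(W)/p$, and setting $t = 0$ shows that it would vanish. Thus $t\omega = (1-C)\beta$ for a closed form
\[ \textstyle \beta = \sum_{j} t^{j}\beta_{j} + g(t)\,dt, \qquad \beta_{j} \in \HH^{0}(W,\Omega^{1}_{W}). \]
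Closedness forces each $\beta_{j}$ to be closed, and to vanish unless $p$ divides $j$. Comparing coefficients of $t^{j}$ gives $\beta_{j} = C\beta_{pj}$ for $j \ge 2$ and $\omega = -C\beta_{p}$. As $\beta_{j} = 0$ for large $j$, we get $\beta_{p} = 0$ and $\omega = 0$, a contradiction.

For $p = 2$ we may instead take $W$ to be a classical Enriques surface; compare the conical resolution with a nonzero invariant $1$-form in \cite{KT}. Then $\RR\pi_{\ast}\OO_{X} = \OO_{Y}$ and $\dim X = 4$, so the bound on the dimension in Corollary \ref{cor-threefold} is sharp.
\end{example}

\end{document}
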